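\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bs}{\mathbf s}
\newcommand{\one}{\mathbf 1}
\newcommand{\bal}{\boldsymbol\alpha}
\newcommand{\bbe}{\boldsymbol\beta}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\brho}{\boldsymbol\rho}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\title{On the $p$-uple Conformal Integral of\\ Geronimo and Navelet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In two dimensional conformal field theory, and in high energy QCD \cite{Li},
one meets integrals over the complex plane whose integrand is a holomorphic
function times an antiholomorphic one. Since the work of Dotsenko and Fateev
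\cite{DF} such an integral is expected to be a finite sum of conformal blocks.
Motivated by the triple Pomeron vertex, Geronimo and Navelet
\cite[Theorem~3]{GN} proved this for the complex analogue of Euler's $p$-uple
integral for ${}_{p+1}F_p$, and they computed the coefficients of the $p+1$
blocks. The same functions have since appeared in Toda field theory \cite{FL}
and in two dimensional ladder diagrams \cite{DP}.

We know of three routes to this formula. The proof in \cite{GN} is an induction
on $p$. It uses Stokes' theorem on a cut plane, the connection formulas between
$0$ and $\infty$, a trigonometric identity, and a second induction for the last
coefficient. A second route, for equal holomorphic and antiholomorphic
exponents, computes intersection numbers of twisted cycles; see \cite{Mi,BD} for
$p=1$ and \cite{DP} for general $p$. The shortest route known to us is that of
Neretin \cite{Ne}, who follows Ismagilov \cite{Is}. He starts from a
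Mellin--Barnes integral over $\Z\times\mathbb R$, estimates it by Stirling's
formula, closes the contours, and sums a double series of residues. He then
crosses the circle $|z|=1$ by elliptic regularity, and obtains the Euler
integral from a convolution theorem for square integrable factors.

Here we give a more elementary proof. The integral is a multiplicative
convolution of $p+1$ kernels, and we choose the real parts of the parameters so
that every kernel has modulus $|1-x|^{-1/2}$. The kernels and their first
derivatives are then integrable. Each kernel satisfies a first order equation,
and the convolution of these equations is the hypergeometric equation. A
Wronskian gives the block structure on all of $\C\setminus\{0,1\}$ at once, and
a single limit gives all the coefficients. The identity theorem carries the
result to the whole range of parameters in \cite{GN}. No cuts, connection
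formulas, Mellin inversion or asymptotics of the gamma function are needed. The
only special function results we quote are the complex beta integral and the
local form of the solutions of the hypergeometric equation.

The ingredients have earlier sources. Combining two differential equations with
single valuedness is the method of \cite{DF,GN}. That hypergeometric equations
are convolutions of first order ones is a theorem of Katz on $D$-modules
\cite[Chapter~5]{Ka}, and Golyshev and Mellit \cite{GM} build solutions on the
unit circle by convolution. Convolution on $\C^*$ and its Mellin transform are
applied to integrals of the present type in \cite{Ne} and \cite[\S14]{VW}. Our
contribution is the choice of parameters which makes Katz's mechanism an
identity between integrable functions, and the short proof that results.

\section{Bidimensional convolutions}

A bold letter will denote a pair $\ba=(a,\tilde a)\in\C^2$ with
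$a-\tilde a\in\Z$. We put $\one=(1,1)$ and
\[
t^{\ba}=t^a\bar t^{\,\tilde a}=|t|^{a+\tilde a}(t/|t|)^{a-\tilde a},
\qquad [\ba]=\re(a+\tilde a).
\]
Thus $t^{\ba}$ is a character of $\C^*$, $|t^{\ba}|=|t|^{[\ba]}$, and
$(-1)^{\ba}=\pm1$. Area measure, written $d^2t/2i$ in \cite{GN}, is denoted by
$dA$. For $[\bal]>0$, $[\bbe]>0$ and $[\bal+\bbe]<2$ the classical complex beta
integral \cite[\S II.3.7]{GGV} is
\begin{equation}\label{beta}
B(\bal,\bbe)=\int_\C t^{\bal-\one}(1-t)^{\bbe-\one}\,dA(t)
=\pi\,\frac{\Gamma(\alpha)\Gamma(\beta)\Gamma(1-\tilde\alpha-\tilde\beta)}
{\Gamma(1-\tilde\alpha)\Gamma(1-\tilde\beta)\Gamma(\alpha+\beta)} .
\end{equation}
For other arguments $B$ is defined by the last expression. The substitution
$t\to1/t$ and the pole of $\Gamma$ at $0$ give, for $\beta\notin\Z$,
\begin{equation}\label{refl}
B(\bal,\bbe)=(-1)^{\bbe}B(\one-\bal-\bbe,\bbe),\qquad
\lim_{\delta\to0}\delta\,B(\delta\one,\bbe)=\pi .
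\end{equation}

Let $d\mu=dA/|x|^2$ be the invariant measure on $\C^*$, and let $L_\sigma$ be
the space of $f$ with $|x|^\sigma f\in L^1(\mu)$. This is a commutative algebra
under
\[
(f*g)(z)=\int f(z/x)\,g(x)\,d\mu(x),
\]
and Fubini's theorem gives
\begin{equation}\label{mellin}
\int (f*g)\,x^{\bs}\,d\mu=\int f\,x^{\bs}\,d\mu\;\int g\,x^{\bs}\,d\mu ,
\qquad [\bs]=\sigma .
\end{equation}
Put $\theta=z\,\partial/\partial z$ and
$\bar\theta=\bar z\,\partial/\partial\bar z$, acting on distributions. In the
coordinate $\log z$ these operators have constant coefficients and $*$ is
ordinary convolution. Hence $\theta(f*g)=(\theta f)*g$ whenever
$f,\theta f,g\in L_\sigma$, and likewise for $\bar\theta$.

Given $\ba_0,\dots,\ba_p$ and $\bb_0,\dots,\bb_p$, with $\bb_0=\one$, the
hypergeometric operator is
\[
O=\prod_{i=0}^p(\theta+b_i-1)-z\prod_{i=0}^p(\theta+a_i).
\]
The operator $\tilde O$ is formed in the same way from
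$\bar\theta,\bar z,\tilde a_i,\tilde b_i$.

\begin{lemma}\label{conv}
Suppose that $g_i$, $h_i$ and $xh_i$ belong to $L_\sigma$ and satisfy
\begin{equation}\label{first}
(\theta+a_i)g_i=h_i,\qquad(\theta+b_i-1)g_i=xh_i,\qquad i=0,\dots,p.
\end{equation}
Then $G=g_0*\dots*g_p$ satisfies $OG=0$. The same holds for $\tilde O$, with
$\bar\theta,\bar x,\tilde a_i,\tilde b_i$ in \eqref{first}.
\end{lemma}

\noindent Proof. Let the $i$th factor of each product act on $g_i$. Since the
arguments in a convolution multiply to $z$,
\[
\prod_i(\theta+b_i-1)G=(xh_0)*\dots*(xh_p)=z\,(h_0*\dots*h_p)
=z\prod_i(\theta+a_i)G .
\]
The antiholomorphic case is identical.\qed

Suppose now that no two of $b_0,\dots,b_p$ differ by an integer. A basis of
solutions of $Ou=0$ is then
\begin{equation}\label{basis}
u_j(z)=z^{1-b_j}\,{}_{p+1}F_p\bigl((1+a_i-b_j)_{0\le i\le p};\,
(1+b_i-b_j)_{i\ne j};\,z\bigr),\qquad j=0,\dots,p .
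\end{equation}
Let $\tilde u_j$ be given by the same formula with
$\bar z,\tilde a_i,\tilde b_i$, where $\log\bar z=\overline{\log z}$. These
functions continue to the universal cover of $X=\C\setminus\{0,1\}$.

\begin{lemma}\label{blocks}
If $f$ is continuous on $X$ and $Of=\tilde Of=0$ as distributions, then there
are constants $\kappa_j$ such that $f=\sum_{j=0}^p\kappa_ju_j\tilde u_j$ on the
whole universal cover.
\end{lemma}

\noindent Proof. On the cover form the square matrices of order $p+1$
\[
W=(\theta^mu_j)_{m,j},\qquad \tilde W=(\bar\theta^n\tilde u_k)_{n,k},\qquad
Y=(\theta^m\bar\theta^nf)_{m,n}.
\]
The Wronskian matrices $W$ and $\tilde W$ are invertible. Since $O$ commutes
with $\bar\theta$, we have $\theta W=PW$ and $\theta Y=PY$, where $P$ is the
companion matrix of $O$. In the same way $\bar\theta\tilde W=\tilde P\tilde W$
and $\bar\theta Y=Y\tilde P^{T}$. Therefore both $\theta$ and $\bar\theta$
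annihilate
\[
K=W^{-1}Y(\tilde W^{T})^{-1},
\]
so $K$ is constant. The first entry of $Y=WK\tilde W^T$ reads
$f=\sum K_{jk}u_j\tilde u_k$. A turn about the origin leaves $Y$ unchanged, and
multiplies $u_j$ by $e^{-2\pi ib_j}$ and $\tilde u_k$ by $e^{2\pi i\tilde b_k}$.
Hence $K_{jk}=e^{2\pi i(b_j-\tilde b_k)}K_{jk}$, and $K$ is diagonal.\qed

\section{The $p$-uple conformal integral}

Put $\bc_i=\bb_i-\ba_i$ for $i=0,\dots,p$. The integral of Geronimo and Navelet
is
\begin{equation}\label{int}
I_{p+1}(z)=\int_{\C^p}(1-zt_1\cdots t_p)^{-\ba_0}
\prod_{i=1}^pt_i^{\ba_i-\one}(1-t_i)^{\bc_i-\one}\,dA(t_i),
\end{equation}
with $I_1(z)=(1-z)^{-\ba_0}$. In our notation their nondegeneracy assumption
takes the following form.

\medskip
\noindent{\bf Condition C}. No two of the numbers
$a_0,\dots,a_p,b_0,\dots,b_p$ differ by an integer.
\medskip

Their answer is
\begin{equation}\label{hat}
\hat I_{p+1}=\sum_{j=0}^p\lambda_j\,u_j\tilde u_j ,
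\end{equation}
where $\lambda_0=\prod_{i=1}^pB(\ba_i,\bc_i)$ and, for $j\ge1$,
\[
\lambda_j=(-1)^{\bc_j}B(\bb_j-\one,\one-\ba_0)
\prod_{1\le i\le p,\ i\ne j}B(\ba_i-\bb_j+\one,\bc_i).
\]
By \eqref{refl} these expressions merge into one,
\begin{equation}\label{lambda}
\lambda_j=\varepsilon\prod_{0\le i\le p,\ i\ne j}B(\bb_j-\bb_i,\bc_i),
\qquad \varepsilon=(-1)^{\bc_1+\dots+\bc_p},\qquad j=0,\dots,p .
\end{equation}

We fix the integers $a_i-\tilde a_i$ and $b_i-\tilde b_i$, so that the
parameters form a point $\omega=(a_0,\dots,a_p,b_1,\dots,b_p)$ of $\C^{2p+1}$.
Let $\Omega$ be the open set on which Condition C holds. Let $S$ be the set on
which
\[
[\ba_i]=\tfrac12,\qquad[\bb_i]=2,\qquad i=0,\dots,p .
\]
These equations prescribe $\re\omega$ and leave $\operatorname{Im}\omega$ free.
The evaluation itself is contained in the next lemma.

\begin{lemma}\label{special}
For $\omega\in S\cap\Omega$ and $z\in X$ the integral \eqref{int} converges
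absolutely, and it is equal to every branch of $\hat I_{p+1}(z)$.
\end{lemma}

\noindent Proof. Set
\[
g_i(x)=x^{\one-\bb_i}(1-x)^{\bc_i-\one},\qquad\text{so that}\qquad
|g_i(x)|=|1-x|^{-1/2}.
\]
Then $g_0=I_1$ and
$t^{\ba_i-\one}(1-t)^{\bc_i-\one}dA(t)=(-1)^{\bc_i}g_i(1/t)\,d\mu(t)$. Hence
\[
I_{p+1}=\varepsilon\,g_0*\dots*g_p .
\]
For $0<\sigma<\frac12$ we have $|x|^\sigma g_i\in L^1(\mu)\cap L^2(\mu)$. The
convolution of two $L^2$ functions is bounded and continuous, and it stays so
after convolution with an $L^1$ function. Thus \eqref{int} converges absolutely
and is continuous on $X$, and $I_{p+1}\in L_\sigma$.

Differentiation gives \eqref{first} with $h_i=(1-c_i)g_i/(1-x)$. Since $|h_i|$
is a constant times $|1-x|^{-3/2}$, both $h_i$ and $xh_i$ lie in $L_\sigma$. The
equations hold as distributions across $x=1$, because the boundary term on
$|1-x|=r$ is of order $r^{1/2}$. The antiholomorphic equations hold in the same
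way. By Lemmas \ref{conv} and \ref{blocks},
$I_{p+1}=\sum\kappa_ju_j\tilde u_j$.

It remains to show that $\kappa_j=\lambda_j$. For $0<\delta\le\frac18$,
equations \eqref{mellin} and \eqref{beta} give
\begin{equation}\label{abel}
\int I_{p+1}(z)\,z^{\bb_j-\one+\delta\one}\,d\mu(z)
=\varepsilon\prod_{i=0}^pB(\bb_j-\bb_i+\delta\one,\bc_i).
\end{equation}
Multiply by $\delta/\pi$ and let $\delta\to0$. By \eqref{refl} the right side
tends to $\lambda_j$. On the left, the integral over $|z|>\frac12$ stays
bounded, since $I_{p+1}\in L_{1/4}$. For $|z|\le\frac12$ we have
\[
I_{p+1}(z)\,z^{\bb_j-\one}=\sum_k\kappa_k\,z^{\bb_j-\bb_k}+\eta(z),\qquad
|\eta(z)|\le\text{const}\cdot|z| ,
\]
so the contribution of $\eta$ is also bounded. Finally, in polar coordinates,
\[
\int_{|z|\le1/2}z^{\bb_j-\bb_k+\delta\one}\,d\mu
=\frac{\pi\,4^{-(b_j-b_k+\delta)}}{b_j-b_k+\delta}
\]
if $b_j-b_k=\tilde b_j-\tilde b_k$, and this integral is zero otherwise. Only
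the term $k=j$ survives, and the left side tends to $\kappa_j$.\qed

To leave $S$ we use one complex variable. Given $\omega\in\Omega$, let
$\omega_0\in S$ have the same imaginary part as $\omega$, and put
\[
\omega_\zeta=\omega_0+\zeta(\omega-\omega_0),\qquad0\le\re\zeta\le1 .
\]
Then $\omega_1=\omega$, and $\omega_\zeta\in S$ for $\re\zeta=0$. An affine
function of $\zeta$ which is not an integer at $\zeta=1$ takes integer values
only on a closed discrete set. In particular Condition C fails only on such a
set. Schwarz reflection and the identity theorem give the following principle.

\medskip
\noindent{\bf (P)} Remove from the closed strip a closed discrete set not
containing $1$. If a function is continuous on what remains, holomorphic in the
interior, and zero for $\re\zeta=0$, then it is zero at $\zeta=1$.

\begin{lemma}\label{single}
For all $\omega\in\Omega$ the function $\hat I_{p+1}$ is single valued on $X$.
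It is real analytic in $z$, holomorphic in $\omega$, and jointly continuous.
\end{lemma}

\noindent Proof. The $\lambda_j$, and the initial data of $u_j$ and $\tilde u_j$
at $z=\frac12$, are holomorphic on $\Omega$. The coefficients of $O$ and
$\tilde O$ are polynomials in $\omega$. So every branch of $u_j$, $\tilde u_j$
and $\hat I_{p+1}$ has the stated regularity. The difference of two branches of
$\hat I_{p+1}(z)$ vanishes on $S\cap\Omega$ by Lemma \ref{special}, and hence on
$\Omega$ by (P).\qed

We shall also need bounds at the singular points. Put
$\bpsi_p=\sum_{i=1}^p\bb_i-\sum_{i=0}^p\ba_i$. At $z=0,\infty,1$ respectively,
take as local coordinate and as set of exponents
\[
x=z,\ \ R=\{\one-\bb_j\}_{j=0}^p;\qquad x=1/z,\ \ R=\{\ba_j\}_{j=0}^p;\qquad
x=1-z,\ \ R=\{\mathbf 0,\bpsi_p\}.
\]
It is classical \cite[\S2]{BH} that, if Condition C holds and $\psi_p\notin\Z$,
then in each case every solution of $Ou=0$ has the form
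\begin{equation}\label{local}
u=\sum_{\brho\in R}x^\rho\,\phi_\rho(x),\qquad
\phi_\rho\text{ holomorphic in }|x|<1 .
\end{equation}

\begin{lemma}\label{bound}
In each of the three cases
\[
|\hat I_{p+1}(z)|\le M\sum_{\brho\in R}|x|^{[\brho]}
\qquad\text{for }0<|x|\le\tfrac12,
\]
where $M$ is uniform on compact subsets of
$\{\omega\in\Omega:\psi_p\notin\Z\}$.
\end{lemma}

\noindent Proof. After $n$ turns about $x=0$, the solution \eqref{local} becomes
$\sum e^{2\pi in\rho}x^\rho\phi_\rho$. The numbers $e^{2\pi i\rho}$ are
distinct, so a Vandermonde system expresses each $x^\rho\phi_\rho$ through
finitely many branches of $u$. For $u=u_j$ it follows that the $\phi_\rho$ are
bounded on $|x|=\frac12$, uniformly in the parameters. By the maximum principle
the same bound holds inside. Treating $\tilde u_j$ likewise, we obtain
\[
\hat I_{p+1}=\sum_{\brho,\brho'\in R}
x^{\rho}\,\bar x^{\tilde\rho'}\,\Phi_{\rho\rho'}(x)
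\]
with single valued, uniformly bounded $\Phi_{\rho\rho'}$. One turn multiplies
each term by $e^{2\pi i(\rho-\tilde\rho')}$, which equals $1$ only when
$\brho=\brho'$. By Lemma \ref{single} the sum is unchanged. Since eigenfunctions
with different eigenvalues are linearly independent, the terms with
$\brho\ne\brho'$ add up to zero. The remaining terms give the bound.\qed

We can now state the theorem in full. In it $\hat I_p$ is formed from
$\ba_i,\bb_i$ with $i<p$.

\begin{theorem}
Suppose that Condition C holds, and let $z\in\C\setminus\{0,1\}$.
\begin{itemize}
\item[a)] The sum of blocks \eqref{hat} continues to a single valued, real
analytic function on $\C\setminus\{0,1\}$, which is holomorphic in the
parameters wherever Condition C holds.
\item[b)] If $p\ge1$ and
\begin{equation}\label{hyp}
[\bpsi_{p-1}]>-2,\quad[\bc_p]>0,\quad[\bb_j-\ba_p]<2,\quad[\bb_p-\ba_j]<2
\quad(0\le j<p),
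\end{equation}
then, with absolute convergence,
\begin{equation}\label{step}
\int_\C t^{\ba_p-\one}(1-t)^{\bc_p-\one}\,\hat I_p(zt)\,dA(t)=\hat I_{p+1}(z).
\end{equation}
\item[c)] $I_{p+1}(z)=\hat I_{p+1}(z)$ whenever the $p$-uple integral
\eqref{int} converges absolutely.
\end{itemize}
\end{theorem}

The hypotheses of \cite[Theorem~3]{GN} are Condition C, \eqref{hyp} and
$\psi_{p-1}\notin\Z$; their inequality $[\ba_p]>0$ is the case $j=0$ of the
third one in \eqref{hyp}. They govern the last integration in \eqref{int}, the
inner integral having already been extended to $\hat I_p$. Thus b) is their
evaluation, without the assumption on $\psi_{p-1}$, and a) is their extension to
all parameters obeying Condition C. Part c) treats \eqref{int} as a multiple
integral.

\medskip
\noindent Proof. Part a) is Lemma \ref{single}.

For b), assume first that $\psi_{p-1}\notin\Z$. The integrand in \eqref{step} is
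singular at the four distinct points $t=0,1,1/z,\infty$. By Lemma \ref{bound} it
is bounded near them, respectively, by constant multiples of
\[
\sum_{j<p}|t|^{[\ba_p-\bb_j]},\qquad|1-t|^{[\bc_p]-2},\qquad
1+|1-zt|^{[\bpsi_{p-1}]},\qquad\sum_{j<p}|t|^{[\bb_p-\ba_j]-4}.
\]
The strict inequalities \eqref{hyp} say exactly that these are integrable. So
the integrand has an integrable majorant, locally uniformly in the parameters,
and the integral is holomorphic in them. The inequalities \eqref{hyp} are linear
in $\re\omega$ and hold on $S$, so they hold at every $\omega_\zeta$. On
$S\cap\Omega$, equation \eqref{step} follows from Lemma \ref{special} and
Fubini's theorem. Now apply (P), removing the points where Condition C fails or
$\psi_{p-1}\in\Z$.

If $\psi_{p-1}\in\Z$, let $a_0$ run over a small circle about its given value.
Then \eqref{step} holds on the circle, with a common majorant. By a),
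$\hat I_p(zt)$ and $\hat I_{p+1}(z)$ are the means of their values on the
circle. Averaging gives \eqref{step} at the centre.

For c), let $m_0$ and $m_1$ be the moduli of the integrand of \eqref{int} on $S$
and at $\omega$. The first is integrable by Lemma \ref{special}, and the second
by assumption. At $\omega_\zeta$ the modulus is
$m_0^{1-\re\zeta}m_1^{\re\zeta}\le m_0+m_1$. Hence $I_{p+1}(z)$ is continuous on
the closed strip and holomorphic inside it. Lemma \ref{special} and (P) finish
the proof.\qed

We close with the expansion for $|z|>1$. In \cite{GN} it is a step of the proof,
whereas here it is a by-product. Let
\[
w_j(z)=z^{-a_j}\,{}_{p+1}F_p\bigl((1+a_j-b_i)_{0\le i\le p};\,
(1+a_j-a_i)_{i\ne j};\,1/z\bigr)
\]
be the basis of solutions at infinity. The proof of Lemma \ref{blocks} applies
to it as well, so on $S\cap\Omega$ we have $I_{p+1}=\sum\nu_jw_j\tilde w_j$.
With the character $z^{\ba_j-\delta\one}$ in \eqref{abel}, the right side
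becomes $(-1)^{\ba_0}\prod_iB(\ba_i-\ba_j+\delta\one,\bc_i)$ by \eqref{refl}.
The same limit, now supplied by the region $|z|\ge2$, determines $\nu_j$. By (P)
we conclude that, under Condition C,
\[
\hat I_{p+1}=(-1)^{\ba_0}\sum_{j=0}^p\,
\Bigl(\prod_{0\le i\le p,\ i\ne j}B(\ba_i-\ba_j,\bc_i)\Bigr)\,w_j\tilde w_j ,
\qquad|z|>1 .
\]

\end{document}
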